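\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sinc}{\operatorname{sinc}}
\begin{document}

\title{Ultimate limits and optimal protocols for cooling coupled condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A time-dependent tunneling amplitude between two one-dimensional quasicondensates can cool one of them. Rahmani, Kitagawa, Demler, and Chamon, who proposed this scheme, obtained cooling factors of 3 to 40 numerically and argued that the optimal protocol is bang-bang. We study the same harmonic model analytically, in the thermodynamic and continuum limits. For unequal sound velocities, we find the exact limiting energy density to which the faster condensate can be cooled. It is exponentially small in the ratio of the Josephson gap to the initial temperature $T$. The best protocol of duration $\tau$ misses this limit by an amount of exact order $T/\tau$: causality excludes anything better, and an explicit ramp achieves this order. We also prove that, for all durations and parameters, no protocol that minimizes the energy is bang-bang. Every optimal protocol is continuous between its endpoints and contains a singular arc.
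\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Ultracold atoms can realize many model Hamiltonians, but the most interesting states often lie below the temperatures that evaporation reaches. One way to go further is to let the coherent dynamics of the gas move entropy from one part of it to another. Rahmani, Kitagawa, Demler, and Chamon~\cite{RKDC} proposed doing so with two elongated quasicondensates (condensates, for short) and a tunable tunneling amplitude. By simulated annealing, they lowered the energy of one condensate by a factor of 3 to 5 for comparable sound velocities, and by a factor of 40 for a velocity ratio of 100. They used Pontryagin's principle to argue that optimal protocols are bang-bang, i.e., that they jump between the extreme values of the tunneling. The argument sets aside singular arcs, on which the principle does not determine the control.

We address three questions about this problem.
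\begin{enumerate}
\item \emph{How cold?} Reference~\cite{RKDC} gives a lower bound on the occupation of a single mode, which its optimized protocols typically miss by a wide margin. We show that one protocol approaches this bound for all modes of the faster condensate at once. The limiting cooling factor is exponentially large in the gap.
\item \emph{How fast?} We prove upper and lower bounds of the same order, $T/\tau$, on the distance from this limit.
\item \emph{With what protocol?} We prove that, once the cutoffs are removed, an energy-minimizing protocol has no quench at any intermediate time and always has a singular arc. The case set aside in Ref.~\cite{RKDC} is the one that occurs.
\end{enumerate}

Cooling by redistribution of entropy has since been developed for bilayers~\cite{Kantian}, conformal and hyperbolic quenches~\cite{Zaletel,Mitra}, and quantum-field refrigerators~\cite{Gluza}, and quenches of unequal Luttinger liquids were analyzed in Ref.~\cite{Ruggiero}. Power-law ramps near critical points were optimized in Ref.~\cite{Barankov}, and recent work optimizes the driving of critical systems within linear response~\cite{Cavalcante,Xia}. General time bounds on cooling appear in Ref.~\cite{Masanes}, and a $1/\tau$ error due to unresolved gapless modes appears in the bath-assisted scheme of Ref.~\cite{Mo}. The bang-bang argument was carried over to variational algorithms~\cite{Yang}. Brady \textit{et al.}~\cite{Brady} then showed that singular arcs are allowed there and found them numerically in Ising models, and a single qubit was analyzed in Ref.~\cite{Venuti}. We know of no earlier matching bounds for the present problem, nor of a proof that all optimal protocols of a field theory are continuous. Our results are nonperturbative in the tunneling and cover all measurable protocols.

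Section~\ref{formulation} defines the problem, and Sec.~\ref{model} derives an exact expression for the final occupations. Section~\ref{cool} gives the cooling limit and the rate of approach to it. Section~\ref{shape} treats the shape of optimal protocols, and Sec.~\ref{conc} discusses the scope of the results. The longer proofs are in Appendices~\ref{ramp}--\ref{reg}.

\section{Formulation of the problem}\label{formulation}

We set $\hbar=k_B=1$ and use the harmonic model of Ref.~\cite{RKDC}, $H=H_1+H_2+V$, with
\begin{equation}
H_i=\frac{v_i}{2}\int dx\Big[\frac{\pi}{g_i}\Pi_i^2+\frac{g_i}{\pi}(\partial_x\Phi_i)^2\Big],\qquad
V=\frac{\Delta(t)}{a}\int dx\,(\Phi_1-\Phi_2)^2 .
\end{equation}
Here $v_i$ and $g_i$ are the sound velocities and Luttinger parameters, and $\Delta/a$ is the tunneling per unit length. In terms of $X_i=(g_i/\pi v_i)^{1/2}\Phi_i$ and its conjugate momentum, each $q>0$ contributes two copies of
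\begin{equation}\label{Hq}
H_q(u)=\tfrac12P^TP+\tfrac12X^TK_q(u)X,\qquad K_q(u)=q^2\,{\rm diag}(v_1^2,v_2^2)+u\,bb^T .
\end{equation}
The control is $u=(2\pi\Delta/a)(v_1/g_1+v_2/g_2)$, and $b$ is the unit vector along $(\sqrt{v_1/g_1},-\sqrt{v_2/g_2})$. The orthogonal vector $c=(-b_2,b_1)$ describes in-phase motion. We write
\begin{equation}
v=\max(v_1,v_2),\qquad v_b^2=b_1^2v_1^2+b_2^2v_2^2,\qquad \bar v^2=b_2^2v_1^2+b_1^2v_2^2 .
\end{equation}

A \emph{protocol} is a measurable function $u:[0,\tau]\to[0,M^2]$, where $M>0$ is the Josephson gap at maximal tunneling. As in Ref.~\cite{RKDC}, the system starts in equilibrium at maximal tunneling and temperature $T>0$, and the condensates are decoupled at time $\tau$. Let $a_j=(v_jqX_j+iP_j)/\sqrt{2v_jq}$ and $N_q=\langle a_1^\dagger(\tau)a_1(\tau)\rangle$. The cost is the final excess energy of condensate 1 per unit length,
\begin{equation}\label{cost}
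\varepsilon[u]=\frac1\pi\int_0^\infty v_1q\,N_q\,dq,\qquad \varepsilon_*(\tau)=\inf_u\varepsilon[u].
\end{equation}
Unless stated otherwise, the system is infinitely long and there is no momentum cutoff. Lemma~\ref{lemS} shows that the integral converges. The reference value is the equilibrium energy density $\varepsilon_{\rm eq}=\pi T^2/6v_1$ of the isolated condensate.

\section{Dynamics of the normal modes}\label{model}

Let $\omega_+>\omega_-$ be the normal frequencies of $K_q(M^2)$, let $d_\pm$ be the corresponding annihilation operators at $t=0$, and let $n_\pm=(e^{\omega_\pm/T}-1)^{-1}$. The dynamics is linear, so
\begin{equation}
a_1(\tau)=\sum_{j=\pm}(\alpha_jd_j+\beta_jd_j^\dagger),\qquad \sum_j(|\alpha_j|^2-|\beta_j|^2)=1,
\end{equation}
and $N_q=\sum_j[|\alpha_j|^2n_j+|\beta_j|^2(n_j+1)]$. Eliminating $\alpha_+$ gives
\begin{equation}\label{id}
N_q-n_+=(n_--n_+)|\alpha_-|^2+(1+n_++n_-)|\beta_-|^2+(1+2n_+)|\beta_+|^2 .
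\end{equation}
This recovers the bound $N_q\ge n_+$ of Ref.~\cite{RKDC}. No protocol can therefore go below the \emph{floor}
\begin{equation}\label{floor}
\varepsilon_\infty=\frac{v_1}{\pi}\int_0^\infty\frac{q\,dq}{e^{\omega_+(q)/T}-1}.
\end{equation}
The upper branch is gapped: $\omega_+^2\ge b^TK_q(M^2)b=M^2+v_b^2q^2$. Inserting this inequality and expanding the Bose function in exponentials, we find
\begin{equation}\label{floorbound}
\frac{\varepsilon_\infty}{\varepsilon_{\rm eq}}\le\frac{6v_1^2}{\pi^2v_b^2}\;\frac{1+M/T}{e^{M/T}-1}.
\end{equation}

The floor is not always accessible. If $v_1=v_2$, the in-phase mode does not feel the control, and $\varepsilon[u]\ge b_2^2\,\varepsilon_{\rm eq}$ for every protocol. Identical condensates can thus be cooled by at most a factor of 2. Any difference between the velocities removes this obstruction, as we now show.

\section{Cooling in a finite time}\label{cool}

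Given a constant $A<M\tau$, consider the ramp
\begin{equation}\label{protocol}
u_A(t)=\frac{M^2}{(1+t/t_0)^{8}},\qquad t_0=\frac{\tau}{(M\tau/A)^{1/4}-1}.
\end{equation}
It lowers the gap $\sqrt{u}$ from $M$ to $A/\tau$, at a rate proportional to the $5/4$ power of the gap. Powers between 1 and 2 are familiar from adiabatic computation, where they remove a logarithm from the run time~\cite{Jansen,AnLin,GuoAn}. We use the same idea for a continuum of thermally occupied modes.

\begin{theorem}\label{thmcool}
Let $\gamma=\frac14b_2^2(1+v_1^2/\bar v^2)$.

(a) For all velocities, every protocol, and every $\sigma>0$,
\begin{equation}\label{lower}
\varepsilon[u]-\varepsilon_\infty\ge\frac{\gamma T}{v\tau+2\sigma}-\frac{v_1\ln2}{2\pi\sigma^2}\coth\frac{M}{2T}.
\end{equation}

(b) If $v_1>v_2$, there are constants $A$ and $C$, depending only on $v_2/v_1$ and $b$, such that for $M\tau>A$,
\begin{equation}\label{upper}
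\varepsilon[u_A]-\varepsilon_\infty\le\frac{C}{v_1}\Big(\frac T\tau+\frac{M^{1/2}}{\tau^{3/2}}\Big).
\end{equation}
Consequently, for $v_1>v_2$,
\begin{equation}\label{law}
\gamma\le\liminf_{\tau\to\infty}\frac{v_1\tau}{T}\,[\varepsilon_*(\tau)-\varepsilon_\infty]\le\limsup_{\tau\to\infty}\frac{v_1\tau}{T}\,[\varepsilon_*(\tau)-\varepsilon_\infty]\le C .
\end{equation}
\end{theorem}

Equation~\eqref{law} follows by taking $\sigma=v\tau(T\tau)^{-1/3}$. Part (b) is proved in Appendix~\ref{ramp}. The idea of part (a) is that tunneling cannot act on the uniform in-phase motion, and causality extends this protection to wavelengths longer than $v\tau$.

\textit{Proof of part (a).} Write $K=K_q(M^2)$. In the initial state, the symmetrized correlations between $X$ and $P$ vanish. The covariance matrices of $X$ and $P$ are $\frac12K^{\mp1/2}\coth(K^{1/2}/2T)$. Using $\coth x\ge1/x$ and then the Cauchy--Schwarz inequality, we obtain the matrix inequalities
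\begin{equation}\label{cov}
\langle XX^T\rangle\ge TK^{-1}\ge\frac{T\,cc^T}{c^TKc}=\frac{T\,cc^T}{\bar v^2q^2},\qquad\langle PP^T\rangle\ge T\,cc^T .
\end{equation}
Let $\phi(t)$ and $\psi(t)$ be the first components of the classical solutions of $\ddot X=-K_q(u(t))X$ that start from $(X,\dot X)=(c,0)$ and $(0,c)$, respectively. Propagating Eq.~\eqref{cov} to time $\tau$ gives
\begin{equation}\label{F}
v_1q\,(N_q+\tfrac12)=\tfrac12\langle P_1^2+v_1^2q^2X_1^2\rangle_\tau\ge TF(q),\qquad
F(q)=\frac12\bigg[\frac{\dot\phi^2+v_1^2q^2\phi^2}{\bar v^2q^2}+\dot\psi^2+v_1^2q^2\psi^2\bigg]_{t=\tau}.
\end{equation}

The solutions are entire functions of $q^2$. At $q=0$ they are $\phi=c_1$ and $\psi=c_1t$ for every protocol, because $b\cdot c=0$. In particular $\dot\phi=O(q^2)$. Hence $F$ is even, entire, and nonnegative on the real axis, with
\begin{equation}
F(0)=\tfrac12c_1^2(1+v_1^2/\bar v^2)=2\gamma .
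\end{equation}
In the variables $(v_1qX_1,v_2qX_2,P_1,P_2)$, the generator of the motion has norm at most $v|q|+O(1/|q|)$ for complex $q$, and it is antisymmetric up to $O(1/|q|)$ for real $q$. Thus $F$ has exponential type at most $2v\tau$ and is bounded on the real axis.

Now let $G(q)=F(q)\sinc^4(\sigma q)$, where $\sinc x=\sin x/x$. This function is nonnegative, is $O(q^{-4})$, and has type at most $k=2v\tau+4\sigma$. By the Paley--Wiener theorem, its Fourier transform is continuous and vanishes outside $(-k,k)$. Poisson summation gives
\begin{equation}\label{PW}
\int_0^\infty G\,dq=\frac{\pi}{k}\sum_{n\in\mathbb Z}G\Big(\frac{2\pi n}{k}\Big)\ge\frac{2\pi\gamma}{k}.
\end{equation}
Since $N_q-n_+\ge0$ and $\sinc^4\le1$, Eq.~\eqref{F} implies
\begin{equation}
\varepsilon[u]-\varepsilon_\infty\ge\frac1\pi\int_0^\infty\sinc^4(\sigma q)\,\big[TF(q)-v_1q\,(n_++\tfrac12)\big]\,dq .
\end{equation}
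We bound the first term by Eq.~\eqref{PW}. In the second, we use $n_++\frac12\le\frac12\coth(M/2T)$ and $\int_0^\infty x^{-3}\sin^4x\,dx=\ln2$. This proves Eq.~\eqref{lower}.\hfill$\square$

The proof uses only that $u$ is bounded. Stronger pulses, or pulses of negative sign, therefore cannot beat the bound.

As an example, take $g_1=g_2$, $v_1=2v_2$, and $M=10T$. Then $v_b^2=3v_1^2/4$, and Eq.~\eqref{floorbound} shows that the limiting cooling factor exceeds 2400. Part (a) shows that such factors take a long time, since $\gamma=1/4$ here and the cooling factor is at most about $2T\tau$ for large $T\tau$.

We may also optimize over the gap $M\ge T$. For $M=2T\ln(T\tau)$, both the floor and the last term of Eq.~\eqref{upper} are $o(T/\tau)$ as $T\tau\to\infty$, while Eq.~\eqref{lower} is uniform in $M\ge T$. Define $T_{\rm eff}$ by $\varepsilon=\pi T_{\rm eff}^2/6v_1$. The lowest attainable value for the faster condensate then obeys
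\begin{equation}
T_{\rm eff}\asymp\sqrt{T/\tau}\qquad(T\tau\to\infty),
\end{equation}
where $\asymp$ means that the ratio is bounded above and below by positive constants. This is a third law for the scheme, with the optimal exponent.

For a finite system with a cutoff, which is the setting of the simulations in Ref.~\cite{RKDC}, the floor is reached exactly and the order of the velocities does not matter.

\begin{proposition}\label{propfinite}
Let $v_1\ne v_2$ and keep finitely many momenta $q>0$. There is a $\tau_0<\infty$ such that, for every $\tau\ge\tau_0$, some bang-bang protocol gives $N_q=n_+(q)$ for all of these momenta.
\end{proposition}

The proof is in Appendix~\ref{finite}.

\section{Shape of the optimal protocols}\label{shape}

We return to the cost~\eqref{cost} and define the switching function $S(t)=\delta\varepsilon/\delta u(t)$. An optimal protocol satisfies $\int S\,(\tilde u-u)\,dt\ge0$ for every protocol $\tilde u$. This gives Pontryagin's condition: almost everywhere,
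\begin{equation}\label{PMP}
u=0\ \text{ where }S>0,\qquad u=M^2\ \text{ where }S<0 .
\end{equation}
The condition says nothing where $S=0$. To see what happens there, we need the dependence of $S$ on $u$.

\begin{lemma}\label{lemS}
The functional $\varepsilon$ is finite and weak-$*$ continuous on the set of protocols. The modes with $q>\Lambda$ contribute $O(1/\Lambda)$, uniformly in $u$. The switching function exists, is continuous on $[0,\tau]$, and has the form
\begin{equation}\label{S}
S(t)=-\kappa\int_0^\tau\ln|t-s|\,u(s)\,ds+R(t),\qquad\kappa=\frac{b_1^2}{2\pi}\Big(\frac{b_1^2}{v_1}+\frac{b_2^2}{v_2}\Big).
\end{equation}
The remainder $R$ depends on $u$, and $R'$ is H\"older continuous with exponent $1/2$ on $[t_1,\tau]$ for every $t_1>0$.
\end{lemma}

The logarithm comes from the creation of high-momentum phonon pairs (Appendix~\ref{switch}), and its sign is decisive. An upward jump of $u$ at time $t_*$ makes $S'(t)\to+\infty$ as $t\to t_*$. But Eq.~\eqref{PMP} requires $S\ge0$ just before such a jump and $S\le0$ just after it. Downward jumps fail in the same way. The next lemma also excludes more irregular behavior, such as accumulating switches.

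\begin{lemma}\label{lemreg}
Let $w:[0,\tau]\to[0,1]$ be measurable, and put $f(t)=-\int_0^\tau\ln|t-s|\,w(s)\,ds$. Let $h'$ be locally H\"older continuous on $(0,\tau)$ with exponent $1/2$. Suppose that, almost everywhere, $w=0$ on $\{f>h\}$ and $w=1$ on $\{f<h\}$. Then $w$ agrees almost everywhere with a function that is locally H\"older continuous on $(0,\tau)$ with exponent $1/4$.
\end{lemma}

This is a form of the separation of phases known for the two-phase thin obstacle problem~\cite{ALP,Colombo}. Appendix~\ref{reg} gives a direct proof under the stated hypothesis on $h$.

\begin{theorem}\label{thmshape}
For all positive $v_i$, $g_i$, $M$, $T$, and $\tau$, an optimal protocol exists. Up to a null set, every optimal protocol is locally H\"older continuous on $(0,\tau)$ and satisfies $0<u<M^2$ on some open interval. In particular, no optimal protocol is bang-bang.
\end{theorem}

\textit{Proof.} The set of protocols is weak-$*$ compact, so Lemma~\ref{lemS} gives existence. Continuity follows from Eqs.~\eqref{PMP} and \eqref{S} and Lemma~\ref{lemreg}, with $w=u/M^2$ and $h=-R/\kappa M^2$.

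It remains to exclude the constants $u\equiv0$ and $u\equiv M^2$. They have the same cost, because the first conserves $H_1$ and the second leaves the state unchanged. Consider $u\equiv M^2$. To first order, an impulse at $t=\tau$ changes the energy of each mode by a multiple of the symmetrized correlation of $P_1$ and $b\cdot X$. This correlation vanishes in equilibrium, so $S(\tau)=0$. By Eq.~\eqref{S},
\begin{equation}
S'(t)=\kappa M^2\ln\frac{\tau-t}{t}+R'(t)\to-\infty\qquad(t\uparrow\tau).
\end{equation}
Hence $S>0$ just before $\tau$, which violates Eq.~\eqref{PMP}. Neither constant is optimal, and any other continuous protocol takes intermediate values on an open interval.\hfill$\square$

The theorem also constrains the problem with a momentum cutoff $\Lambda$. The bang-bang protocols with at most $n$ switches form a compact set that contains no minimizer of $\varepsilon$. Their costs therefore exceed $\varepsilon_*$ by some $\delta_n>0$. Since the cutoff changes the cost by $O(1/\Lambda)$ uniformly, none of them is optimal for large $\Lambda$. If the optima at finite cutoff are bang-bang, their number of switches must diverge as $\Lambda\to\infty$ at fixed $\tau$.

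\section{Discussion and Conclusions}\label{conc}

For the faster of two unequal condensates, we have found the exact long-time optimum of the cooling problem of Ref.~\cite{RKDC} and the exact order of the finite-time correction. A monotone ramp attains this order, so nonadiabatic pulses can improve at most the prefactor. We have also shown that the energy-minimizing protocols of the field theory are never bang-bang. This is compatible with the simulations of Ref.~\cite{RKDC}, which used finitely many modes, but it shows that their bang-bang structure cannot survive the removal of the cutoffs.

Two questions remain open. The constants in Eq.~\eqref{law} do not match, and we have not determined the optimal prefactor. For the slower condensate, we have the lower bound~\eqref{lower} and Proposition~\ref{propfinite}, but no matching upper bound in an infinite system.

Theorem~\ref{thmshape} concerns the energy, and we make no such claim for other figures of merit. All our results are for the harmonic model. At fixed $b$, $M$, and $\tau$, the phase fluctuations scale as $g_i^{-1/2}$, which is the reason for using this model at large Luttinger parameters. At fixed $g_i$, we expect the full cosine coupling to matter for sufficiently long ramps, and we have not estimated its effect.

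\appendix

\section{Performance of the ramp}\label{ramp}

We prove Theorem~\ref{thmcool}(b). Choose the unit of length so that $v_1=1>v_2$, and put $\mu=A/\tau$. Constants $C$ depend only on $v_2$ and $b$.

\textit{Instantaneous modes.} With $r=u/q^2$, we have $K_q(u)=q^2K_1(r)$. Let $\nu_\pm^2(r)$ and $f_\pm(r)$ be the eigenvalues and orthonormal eigenvectors of $K_1(r)$. The eigenvalues do not cross for $r\ge0$, because $b_1b_2\ne0$ and $v_1\ne v_2$. At $r=0$ we have $\nu_+=1$ and $f_+=(1,0)$, so the upper branch ends on condensate 1. Apply analytic perturbation theory to $bb^T+r^{-1}K_1(0)$. It shows that $f_\pm$, $\nu_+/\sqrt r$, and $\nu_-$ are analytic in $1/r$ at infinity, where the last two tend to $1$ and $\bar v$. In particular, $f_\pm'$ and $\nu_-'$ are $O(r^{-2})$, and these estimates can be differentiated.

The operators $d_j(t)=(q\nu_j\,f_j\cdot X+if_j\cdot P)/\sqrt{2q\nu_j}$ obey
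\begin{equation}
\dot d_j=-iq\nu_jd_j+\dot r\,\frac{\nu_j'}{2\nu_j}\,d_j^\dagger+\dot r\,(f_j'\cdot f_k)\,\frac{(\nu_j+\nu_k)d_k+(\nu_j-\nu_k)d_k^\dagger}{2\sqrt{\nu_j\nu_k}},\qquad k\ne j .
\end{equation}
Introduce the time-independent weight $\rho=\max\{1,(\mu/q)^{1/2}\}$ and the vector $z=(\rho d_+,d_-,\rho d_+^\dagger,d_-^\dagger)$. Then
\begin{equation}
\dot z=(-iqD+\dot rB)z,\qquad D={\rm diag}(\nu_+,\nu_-,-\nu_+,-\nu_-),
\end{equation}
where $B$ has zero diagonal. During the ramp $r\ge\mu^2/q^2$, so $\rho\le(1+r)^{1/4}$. Put $Y_{jk}=B_{jk}/[i(D_j-D_k)]$ for $j\ne k$, and $Y_{jj}=0$. There are three kinds of entries:
\begin{itemize}
\item Between the two branches, $|B_{jk}|\le C(1+r)^{-3/2}$ and $|D_j-D_k|\ge C^{-1}(1+r)^{1/2}$.
\item Within the upper branch, $|B_{jk}|\le C(1+r)^{-1}$ and $|D_j-D_k|\ge C^{-1}(1+r)^{1/2}$.
\item Within the lower branch, $|B_{jk}|\le C(1+r)^{-2}$ and $|D_j-D_k|\ge 2v_2$.
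\end{itemize}
Hence, with constants independent of $A$,
\begin{equation}\label{BY}
\|B\|\le C(1+r)^{-1},\qquad\|Y\|\le C(1+r)^{-3/2},\qquad\|Y'\|\le C(1+r)^{-5/2}.
\end{equation}

\textit{Integration by parts.} Let $U(t)$ be the propagator of $z$, and let $U_0=\exp(-iq\int_0^tD)$, which is unitary. The matrix $W=\dot rY/q$ satisfies $iq[D,W]=\dot rB$. Therefore
\begin{equation}
\frac{d}{dt}\big[U_0^{-1}(1-W)U\big]=-U_0^{-1}(\dot W+\dot r\,WB)\,U .
\end{equation}
Integrating gives $\sup_t\|U-U_0\|\le\delta\sup_t\|U\|$, where
\begin{equation}
\delta=2\sup_t\|W\|+\int_0^\tau\big(\|\dot W\|+|\dot r|\,\|W\|\,\|B\|\big)\,dt .
\end{equation}
If $\delta\le1/2$, it follows that $\|U\|\le2$ and $\|U-U_0\|\le2\delta$.

With $s=t+t_0$, the ramp has $\dot r=-8r/s$ and $\ddot r=72r/s^2$. Also $s\ge\tau(\mu^2/u)^{1/8}$, so that $1/(qs)\le A^{-1}(\mu/q)^{3/4}r^{1/8}$. By Eq.~\eqref{BY},
\begin{equation}
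\|W\|+s\big(\|\dot W\|+|\dot r|\,\|W\|\,\|B\|\big)\le\frac{Cr}{qs(1+r)^{3/2}}\le\frac CA\Big(\frac\mu q\Big)^{3/4}\min\{r^{9/8},r^{-3/8}\}.
\end{equation}
Using $dt/s=|dr|/8r$ and $\mu^2/q^2\le r\le M^2/q^2$, we obtain
\begin{equation}\label{delta}
\delta\le\frac CA\,\min\{1,(\mu/q)^{3/4}\}\,\min\{1,(M/q)^{9/4}\}.
\end{equation}
We fix $A$ so large that $\delta\le1/2$ for all $q$.

\textit{Modes with $q\ge\mu$.} Here $\rho=1$, and the final value of $r$ is $\mu^2/q^2\le1$. Thus $a_1(\tau)$ differs from $d_+(\tau)$ by a combination of the components of $z(\tau)$ with coefficients $O(\mu^2/q^2)$. Since $U_0$ is diagonal, $|\alpha_-|$ and $|\beta_\pm|$ are at most $C(\delta+\mu^2/q^2)$. Each weight in Eq.~\eqref{id} is at most $1+2n_-\le1+2T/v_2q$. By Eq.~\eqref{delta},
\begin{equation}
\int_\mu^\infty q\,(N_q-n_+)\,dq\le C\int_\mu^\infty(T+q)\Big(\delta^2+\frac{\mu^4}{q^4}\Big)dq\le C\big(T\mu+M^{1/2}\mu^{3/2}\big).
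\end{equation}

\textit{Modes with $q<\mu$.} Here we bound $qN_q$ by the total energy $\langle H_q(\mu^2)\rangle_\tau$ just before decoupling. At that time $q\nu_+\le C\mu=Cq\rho^2$ and $q\nu_-\le Cq$. The matrix $\langle z_j^\dagger z_k\rangle$ is positive semidefinite and $\|U\|\le2$, so
\begin{equation}
qN_q\le Cq\sum_k\langle z_k^\dagger z_k\rangle_\tau\le4C\big[\mu(1+2n_+)+q(1+2n_-)\big]\le C'(\mu+T).
\end{equation}
The last step uses $1+2n_+\le1+2T/M$ and $\mu<M$. These modes contribute at most $C(T\mu+\mu^2)$. Adding the two ranges and setting $\mu=A/\tau$ proves Eq.~\eqref{upper}.\hfill$\square$

\section{Finitely many modes}\label{finite}

We prove Proposition~\ref{propfinite} by the Lie-algebraic method~\cite{Jurdjevic}, using the recurrence of positive quadratic Hamiltonians as in Ref.~\cite{Genoni}. For each $q$, let $(y,p)=(b\cdot X,b\cdot P)$ and $(x,\varpi)=(c\cdot X,c\cdot P)$. Then
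\begin{equation}
2H_q(u)=p^2+\varpi^2+q^2(v_b^2y^2+2\zeta xy+\bar v^2x^2)+uy^2,\qquad\zeta=b_1b_2(v_2^2-v_1^2)\ne0 .
\end{equation}
Let $\mathfrak g$ be the Lie algebra generated by $\sum_qH_q(0)$ and $\sum_qH_q(M^2)$ under Poisson brackets. It contains $\sum y^2$ and hence $\sum yp$. Bracketing with $\sum yp$ multiplies a monomial by its degree in $y$ minus its degree in $p$, up to an overall sign. So $\mathfrak g$ contains separately
\begin{equation}
\sum p^2,\qquad\sum(\varpi^2+\bar v^2q^2x^2),\qquad\sum q^2xy,\qquad\sum q^2y^2 .
\end{equation}
The bracket of the first and last is proportional to $\sum q^2yp$. Acting with it repeatedly on $\sum y^2$ gives $\sum q^{2n}y^2$ for all $n$. By the Vandermonde determinant, $\mathfrak g$ contains $y^2$ for each individual $q$. Brackets with the sums above then give $yp$, $p^2$, $xy$, and $\varpi y$ for that $q$. Brackets among these give $xp$, $\varpi p$, $x^2$, $\varpi^2$, and $x\varpi$. Thus $\mathfrak g$ is the Lie algebra of $\mathcal G=\prod_q{\rm Sp}(4,\mathbb R)$.

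The propagators of bang-bang protocols form a semigroup $\mathcal S\subset\mathcal G$. Both generating Hamiltonians are positive definite, so their flows are almost periodic, and their inverses lie in the closure of $\mathcal S$. Hence $\mathcal S$ is dense in $\mathcal G$. Because $\mathfrak g$ is the full algebra, $\mathcal S$ has nonempty interior $\mathcal S^\circ$ (the accessibility theorem~\cite{Krener}). For any $g\in\mathcal G$, the open set $g(\mathcal S^\circ)^{-1}$ meets $\mathcal S$, so $g\in\mathcal S$. In particular, some protocol of finite duration $\tau_0$ gives $a_1(\tau_0)=d_+$ for every $q$. Waiting at $u=0$ afterwards preserves the occupations.\hfill$\square$

\section{The switching function}\label{switch}

We prove Lemma~\ref{lemS}. Constants may now depend on all parameters, but not on $u$, $q$, or $t$. Let $y(t)=b\cdot X(t)$ and $\chi(t)=[y(t),a_1(\tau)]$, which is a number. First-order perturbation theory gives $\delta a_1(\tau)/\delta u(t)=i\chi(t)y(t)$, and therefore
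\begin{equation}\label{Sq}
S_q(t)\equiv\frac{\delta(v_1qN_q)}{\delta u(t)}=2v_1q\,\re\big[i\chi(t)\,\langle a_1^\dagger(\tau)y(t)\rangle\big].
\end{equation}
We fix a unit of momentum and split the modes at $q=1$.

\textit{Modes with $q\le1$.} The variables $(qX,y,P)$ obey a closed linear system with bounded coefficients. Their initial second moments are bounded, because the initial energy is. The operators $\sqrt q\,a_1$, $y$, $\dot y$, and $\ddot y$ are bounded linear combinations of these variables. Hence $qN_q$, $S_q$, $S_q'$, and $S_q''$ are uniformly bounded.

\textit{Modes with $q\ge1$.} Put $\epsilon_j=b_j/\sqrt{2v_jq}$ and $k_j=v_1+v_j$ for $j=1,2$. The equations of motion are
\begin{equation}\label{eom}
\dot a_j=-iv_jq\,a_j-i\epsilon_ju\,y,\qquad y=\sum_j\epsilon_j(a_j+a_j^\dagger).
\end{equation}
The interaction is $O(1/q)$, so the $n$th term of the Dyson series is $O(q^{-n}/n!)$ up to a factor $C^n$. With $K=K_q(M^2)$, define $\hat a=(K^{1/4}X+iK^{-1/4}P)/\sqrt2$ at $t=0$. These operators annihilate the ground state of $H_q(M^2)$. Their coefficients in terms of $a_j(0)$ and $a_j^\dagger(0)$ are analytic in $q^{-2}$, and $\hat a_j\to a_j(0)$ as $q\to\infty$. Set
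\begin{equation}
\hat\beta_j=[\hat a_j,a_1(\tau)],\qquad\xi_j(t)=[\hat a_j,y(t)].
\end{equation}
Then $N_q=\sum_j|\hat\beta_j|^2$ and $\langle a_1^\dagger(\tau)y(t)\rangle=\sum_j\hat\beta_j^*\xi_j(t)$, up to thermal terms. Those terms and their first two time derivatives are exponentially small in $q$.

The operators $y$, $\dot y$, and $\ddot y$ are combinations of $a_j$ and $a_j^\dagger$ with coefficients of order $q^{-1/2}$, $q^{1/2}$, and $q^{3/2}$. Comparing with free evolution gives
\begin{equation}\label{chixi}
\chi(t)\xi_j(t)=-\epsilon_1\epsilon_j\,e^{-iv_1q\tau}e^{ik_jqt}+\varrho_j(t),\qquad|\partial_t^m\varrho_j|\le Cq^{m-2}\quad(m=0,1,2).
\end{equation}
Next, Eq.~\eqref{eom} gives
\begin{align}
e^{iv_1q\tau}\hat\beta_j&=[\hat a_j,a_1(0)]-i\epsilon_1\int_0^\tau e^{iv_1qs}u(s)\xi_j(s)\,ds,\\
\xi_j(s)&=\epsilon_je^{iv_jqs}-2\epsilon_j\sum_l\epsilon_l^2\int_0^s\sin[v_lq(s-s')]\,u(s')e^{iv_jqs'}ds'+O(q^{-5/2}).
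\end{align}
The commutator equals $\gamma_jq^{-2}+O(q^{-4})$, with $\gamma_j$ independent of $u$. The term of second order in $u$ is $q^{-2}$ times a linear combination of the integrals
\begin{equation}
\iint_{0<s'<s<\tau}u(s)u(s')\,e^{iq[(v_1\pm v_l)s+(v_j\mp v_l)s']}\,ds\,ds' .
\end{equation}
The two coefficients in the exponent add up to $k_j>0$, so they do not both vanish. Each integral is thus the Fourier transform of a uniformly bounded function supported in a fixed interval. By Plancherel's theorem, it is bounded in $L^2(dq)$. So is $\hat u(k_jq)$, where $\hat u(k)=\int_0^\tau e^{iks}u(s)\,ds$. We can therefore choose $\eta(q)\ge1/q$, with $\|\eta\|_{L^2(1,\infty)}\le C$, such that
\begin{equation}\label{beta}
e^{iv_1q\tau}\hat\beta_j=-i\epsilon_1\epsilon_j\,\hat u(k_jq)+\gamma_jq^{-2}+O(\eta/q^2),\qquad|\hat\beta_j|\le C\eta/q .
\end{equation}

It follows that $qN_q\le C\eta^2/q$, which proves finiteness and the uniform $O(1/\Lambda)$ tail. For fixed $q$, each term of the Dyson series is weak-$*$ continuous in $u$. Together with the uniform bounds, this proves the continuity of $\varepsilon$. Likewise $|S_q|\le C\eta/q$ is integrable, with uniformly small tails. This justifies differentiating under the integral, so $S=\pi^{-1}\int_0^\infty S_q\,dq$, and it shows that $S$ is continuous.

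Inserting Eqs.~\eqref{chixi} and \eqref{beta} into Eq.~\eqref{Sq}, we find
\begin{equation}\label{expand}
S_q(t)=\sum_j\frac{b_1^2b_j^2}{2v_jq}\int_0^\tau\cos[k_jq(t-s)]\,u(s)\,ds+\sum_j\frac{\re(\gamma_j'e^{ik_jqt})}{q^2}+R_q(t),
\end{equation}
with constants $\gamma_j'$ and with $|\partial_t^mR_q|\le C\eta\,q^{m-2}$ for $m=0,1,2$. We integrate the three terms over $q\ge1$.

For the first term, $\int_1^\infty q^{-1}\cos(kqx)\,dq$ equals $-\ln|x|$ plus an entire function of $x$. This produces the logarithm in Eq.~\eqref{S}, with the stated $\kappa$. The second term gives a function that is smooth for $t>0$. The third gives a $C^1$ function, whose derivative changes between $t$ and $t'$ by at most
\begin{equation}
C\int_1^\infty\eta(q)\min\{q^{-1},|t-t'|\}\,dq\le C|t-t'|^{1/2},
\end{equation}
by the Cauchy--Schwarz inequality. This proves the lemma.\hfill$\square$

\section{Continuity of the control}\label{reg}

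We prove Lemma~\ref{lemreg}. Extend $w$ by zero, and let $G(z)=\int w(s)(s-z)^{-1}ds$ for $\im z>0$. This function belongs to the Hardy space $H^2$, and $0\le\im G\le\pi$. The function $f$ is locally absolutely continuous, and the boundary values of $G$ are $f'+i\pi w$.

\textit{Step 1: $f'$ is locally bounded.} Fix a compact interval $J\subset(0,\tau)$. Almost everywhere on $\{f=h\}$ we have $f'=h'$. Let $I$ be a component of the open set $\{f>h\}$ that meets $J$. On $I$ we have $w=0$, so $f''(t)=\int w(s)(s-t)^{-2}ds\ge0$ and $f'$ is nondecreasing.

If the left end $t_-$ of $I$ lies in $J$, then $f(t_-)=h(t_-)$, and $f>h$ to the right of it. Convexity then gives $f'\ge h'(t_-)$ on $I$. Otherwise $I$ contains the left end of $J$, and the finite value of $f'$ there is a lower bound on $I\cap J$. This second case occurs for at most one component. The right ends give upper bounds in the same way. So $f'$ is bounded on $J\cap\{f>h\}$.

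For the set $\{f<h\}$, apply the same argument to $1-w$. This replaces $f$ and $h$ by $f_1-f$ and $f_1-h$, where $f_1(t)=-\int_0^\tau\ln|t-s|\,ds$ is smooth on $(0,\tau)$.

\textit{Step 2: a decay estimate.} The function $G$ is the Poisson integral of its boundary values. By Step 1, it is bounded on half-disks of a fixed radius centered at the points $x$ of any compact subinterval of $(0,\tau)$. All constants below are uniform in such $x$. Put
\begin{equation}
\zeta(z)=G(z)-h'(x),\qquad Z(z)=\cosh\zeta(z).
\end{equation}
On the real axis, $\im Z(t)=\sinh[f'(t)-h'(x)]\,\sin[\pi w(t)]$. At almost every $t$, either $\sin[\pi w(t)]=0$ or $f'(t)=h'(t)$. Hence $|\im Z(t)|\le C|t-x|^{1/2}$ near $x$.

The harmonic function $\re\sqrt{-i(z-x)}$ lies between $|z-x|^{1/2}/\sqrt2$ and $|z-x|^{1/2}$. Comparing $\pm\im Z$ with a multiple of it, the maximum principle for bounded harmonic functions gives $|\im Z(z)|\le C|z-x|^{1/2}$ throughout the half-disk.

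\textit{Step 3: H\"older continuity.} Let $z_0=x+iy$ with $y>0$ small. On the disk $|z-z_0|<y$ we have $|\im Z|\le Cy^{1/2}$. The interior gradient estimate for harmonic functions then gives $|Z(z)-Z(z_0)|\le Cy^{1/2}$ on the disk $|z-z_0|\le y/2$. With $\zeta_0=\zeta(z_0)$, we have
\begin{equation}
\cosh\zeta-\cosh\zeta_0=2\sinh\frac{\zeta+\zeta_0}{2}\,\sinh\frac{\zeta-\zeta_0}{2}.
\end{equation}
So the values of $\zeta$ on the smaller disk lie within $Cy^{1/4}$ of the set $\pm\zeta_0+2\pi i\mathbb Z$. Only a bounded number of these points are relevant, since $0\le\im\zeta\le\pi$. The values form a connected set, which therefore has diameter at most $Cy^{1/4}$.

Cauchy's estimate now gives $|G'(x+iy)|\le Cy^{-3/4}$. We integrate this bound along the path that rises from $x$ to height $|x-x'|$, runs horizontally, and descends to $x'$. This shows that $G$ has continuous boundary values with $|G(x)-G(x')|\le C|x-x'|^{1/4}$. Taking imaginary parts proves the lemma.\hfill$\square$

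\end{document}
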